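\documentclass[preprint,11pt]{elsarticle}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newdefinition{remark}{Remark}
\journal{}

\begin{document}

\begin{frontmatter}
\title{Exact convergence range and sharp rates for the iterative coupling of stabilized schemes for Biot's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we study the iterative coupling method that P\'e de la Riva et al.\ derived from a mass-lumping stabilization of the P1-P1 and MINI discretizations of Biot's model. We determine exactly the parameters for which it converges on all meshes and for all permeabilities and time steps, and we compute its worst-case contraction factor in closed form. Neither an inf-sup condition nor mesh regularity is needed. On shape-regular meshes we prove matching upper and lower bounds for the rate, which show that the method is not parameter-robust when the whole boundary is clamped. Finally, we show that a rank-one correction makes it robust, without changing the discrete solution or the range of convergence.
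\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Biot's model~\cite{biot} describes a deformable porous solid together with the fluid that saturates it, and it is a basic tool in geomechanics and biomechanics. Two difficulties arise in its simulation when the permeability or the time step is small. Standard finite elements produce spurious pressure oscillations, and the flow and mechanics equations become so strongly coupled that splitting methods slow down.

The first difficulty can be treated by adding a term to the flow equation, as in~\cite{aguilar,rodrigo}. For the second, the usual method is the fixed-stress split~\cite{settari,kim}. Its convergence was proved by Mikeli\'c and Wheeler~\cite{MW} and, for heterogeneous media, by Both et al.~\cite{both}. Rates that depend on an inf-sup constant were obtained in~\cite{storvik1,hong}, and pressure-stabilized versions were studied in~\cite{aronson}. The interpretation of the method as a Richardson iteration is due to~\cite{white,storvik2}. In~\cite{storvik2}, it is used to express the optimal parameter for an impermeable medium through two eigenvalues, which are then computed numerically.

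P\'e de la Riva, Gaspar, Hu, Adler, Rodrigo and Zikatanov~\cite{source} addressed both difficulties with a single term, namely $L$ times the difference between the lumped and the consistent mass matrices. Splitting this term gives an iteration with a tuning parameter $\gamma$. Their main result \cite[Theorem~1]{source} assumes a weak inf-sup condition and proves convergence for
\begin{equation}\label{old}
\tfrac12<\gamma\le2,\qquad \gamma L\ge s_0:=\frac{\alpha^2}{\lambda+2\mu/d},
\end{equation}
with a contraction factor that depends on the inf-sup constants. A two-parameter version is given in \cite[Theorem~3]{source}. A non-iterative variant was later analyzed in~\cite{HGR}. We are not aware of any later improvement of \eqref{old} or of the contraction factor.

In this work, we replace these sufficient conditions by sharp results, for both elements and for the whole two-parameter family. Let $b=1/\beta$ be the storage coefficient, $s=\alpha^2/(\lambda+2\mu)\le s_0$, and $\rho$ the contraction factor. Under the Dirichlet conditions of~\cite{source}, we prove the following.
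\begin{itemize}
\item The one-parameter method converges for all meshes, conductivities $K$ and time steps $\tau$ if and only if
\begin{equation}\label{new}
2\gamma L\ \ge\ \max\Big\{s-b,\ \frac{(d+1)L+\theta s-b}{d+2}\Big\}.
\end{equation}
Here $\theta=0$ for P1-P1, while for the MINI element $\theta=3/5$ if $d=2$ and $\theta=3/7$ if $d=3$. The supremum of $\rho$ has a closed form (Theorem~\ref{thm:exact}).
\item On quasi-uniform meshes and for the parameters recommended in~\cite{source}, $1-\rho$ is bounded above and below by multiples of $\min\{1,\,b/s+h+\sqrt{\tau K/s}\}$. When the mesh resolves the boundary layer, we also find the leading constant (Theorem~\ref{thm:rate}). So the method is not robust in this setting, and the inf-sup hypothesis of~\cite{source} cannot hold uniformly in $h$.
\item A rank-one correction gives a factor bounded away from one, uniformly in all physical and discretization parameters, on shape-regular meshes (Theorem~\ref{thm:corrected}).
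\end{itemize}
The idea of treating the mean pressure separately when the boundary is clamped is not ours. It was used by Lee, Mardal and Winther~\cite{LMW} to precondition a three-field formulation. For other boundary conditions we show that no correction is needed, provided that the volume can change. We also show that, under the hypotheses of~\cite{source}, the contraction factor given there can always be strictly lowered (Theorem~\ref{thm:bc}).

The paper is organized as follows. Section~\ref{sec:model} recalls the model, the schemes and the iteration, and Section~\ref{sec:schur} estimates the Schur complement. Sections~\ref{sec:range} and~\ref{sec:rate} deal with the range and the rate of convergence. The correction is analyzed in Section~\ref{sec:corr}. Sections~\ref{sec:1d} and~\ref{sec:bc} treat the one-dimensional problem and other boundary conditions, and Section~\ref{sec:concl} contains our conclusions.

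\section{Biot's model: Discretization and iterative coupling}\label{sec:model}

\subsection{Mathematical model}
Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polyhedron. The displacement $\bm u$ and the pressure $p$ satisfy
\[
-\ddiv\big(2\mu\varepsilon(\bm u)+\lambda(\ddiv\bm u)I\big)+\alpha\nabla p=\bm f,\qquad
\partial_t(bp+\alpha\ddiv\bm u)-\ddiv(K\nabla p)=g,
\]
with constants $\mu,\alpha,K>0$ and $\lambda,b\ge0$. Note that $s\le s_0\le ds$. Until Section~\ref{sec:bc}, we impose $\bm u=0$ and $p=0$ on $\partial\Omega$, as in~\cite{source}. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and set
\[
a(\bm u,\bm v)=2\mu(\varepsilon(\bm u),\varepsilon(\bm v))+\lambda(\ddiv\bm u,\ddiv\bm v).
\]
For $\bm v\in\bm V=H^1_0(\Omega)^d$, integration by parts gives $\|\nabla\bm v\|^2=\|\ddiv\bm v\|^2+\|\operatorname{curl}\bm v\|^2$ and
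\begin{equation}\label{korn}
a(\bm v,\bm v)=\mu\|\nabla\bm v\|^2+(\lambda+\mu)\|\ddiv\bm v\|^2 .
\end{equation}
In particular,
\begin{equation}\label{korn2}
(\lambda+2\mu)\|\ddiv\bm v\|^2\le a(\bm v,\bm v)\le(\lambda+2\mu)\|\nabla\bm v\|^2 .
\end{equation}

\subsection{Discretization}
By a mesh we mean any conforming simplicial partition $\mathcal T_h$ of $\Omega$ with an interior vertex. We write $h_T$ for the diameter of $T$ and $h=\max h_T$. Let $\mathcal P_h$ be the continuous piecewise linear functions, $I_h$ the nodal interpolant, $Q_h=\mathcal P_h\cap H_0^1(\Omega)$ and $\bm V_l=Q_h^d$. The displacement space is $\bm V_h=\bm V_l$ (P1-P1) or $\bm V_h=\bm V_l\oplus\bm V_b$ (MINI), where $\bm V_b$ is spanned by the element bubbles.

Let $A$, $G$, $A_p$ and $M$ be the matrices of $a(\bm u,\bm v)$, $-\alpha(p,\ddiv\bm v)$, $K(\nabla p,\nabla q)$ and $(p,q)$. Let $D=-G^T$, let $M_l$ be the lumped mass matrix, and put $Z=M_l-M$. For $L>0$, a backward Euler step of the scheme of~\cite{source} reads
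\begin{equation}\label{system}
A\bm u+Gp=f,\qquad D\bm u+Cp=g,\qquad C=\tau A_p+bM+LZ .
\end{equation}
We identify functions with their coefficient vectors and write $\|q\|_X^2=\langle Xq,q\rangle$. Inequalities between symmetric matrices are meant for the quadratic forms.

\subsection{Iterative coupling}
Given $\gamma_1,\gamma_2\in\mathbb R$, put $\ell=(\gamma_1-\gamma_2)L$ and
\begin{equation}\label{defP}
P=\tau A_p+bM+\gamma_1LM_l-\gamma_2LM=\tau A_p+(b+\ell)M+\gamma_1LZ .
\end{equation}
The method of \cite[Section~7]{source} is
\begin{equation}\label{iter}
\text{Step 1:}\ \ P(p^i-p^{i-1})=g-D\bm u^{i-1}-Cp^{i-1},\qquad
\text{Step 2:}\ \ A\bm u^i=f-Gp^i .
\end{equation}
The one-parameter method is the case $\gamma_1=\gamma$, $\gamma_2=0$. The values recommended for it in~\cite{source} are $L=\frac32s_0$, $\gamma=\frac23$ for P1-P1 and $L=s_0$, $\gamma=1$ for MINI. We say that \eqref{iter} \emph{converges} if $P$ is invertible and the iterates tend to the solution of \eqref{system} for all data and starting values.

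Define $\Sigma=G^TA^{-1}G$ and $S_p=C+\Sigma$. Then $S_p>0$ and
\begin{equation}\label{sigma}
\|q\|_\Sigma^2=\sup_{\bm v\in\bm V_h\setminus\{0\}}\frac{\alpha^2(q,\ddiv\bm v)^2}{a(\bm v,\bm v)}
=\max_{\bm v\in\bm V_h}\big[2\alpha(q,\ddiv\bm v)-a(\bm v,\bm v)\big].
\end{equation}
The next lemma is the standard Richardson reduction, cf.~\cite{white,storvik2}. It holds for any symmetric invertible matrix $P$.

\begin{lemma}\label{lem:rich}
Let $\rho$ be the spectral radius of $I-P^{-1}S_p$. For $i\ge2$, the errors of \eqref{iter} satisfy
\[
\|e_{\bm u}^i\|_A\le\|e_p^i\|_{S_p}\le\rho\,\|e_p^{i-1}\|_{S_p},
\]
and $\rho$ is the best such constant. The method converges if and only if $2P-S_p>0$. If $P>0$, then $\rho=\max\{1-\Lambda_{\min},\Lambda_{\max}-1\}$, where $\Lambda_{\min}$ and $\Lambda_{\max}$ are the extreme values of $\|q\|_{S_p}^2/\|q\|_P^2$ on $Q_h$.
\end{lemma}
\begin{proof}
Step 2 gives $De_{\bm u}^i=\Sigma e_p^i$ and $\|e_{\bm u}^i\|_A=\|e_p^i\|_\Sigma$. Step 1 then gives $e_p^i=(I-P^{-1}S_p)e_p^{i-1}$. This also holds for $i=1$ if the starting pair satisfies the mechanics equation, so every pressure error can occur. The matrix $I-P^{-1}S_p$ is self-adjoint in the $S_p$ inner product, so its norm is $\rho$. Finally, $\rho<1$ if and only if all eigenvalues of $S_p^{-1}P$ exceed $1/2$.
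\end{proof}

\section{On the Schur complement of the stabilized schemes}\label{sec:schur}

Let $\bar q_T$ and $\bar q$ be the means of $q$ over $T$ and over $\Omega$. Define
\[
\|q\|_{M_0}^2=\sum_T|T|\,\bar q_T^2,\qquad \|q\|_W^2=\sum_T\|q-\bar q_T\|_T^2,\qquad \|q\|_\Pi^2=|\Omega|\,\bar q^2 .
\]
Thus $M=M_0+W$ and $\Pi\le M_0$. All these forms, as well as $Z$ and \eqref{sigma}, are defined on the whole of $\mathcal P_h$. The forms $W$, $Z$ and $\Sigma$ do not change when a constant is added to $q$.

Let $z_T\in\mathbb R^{d+1}$ collect the vertex values of $q-\bar q_T$ on $T$. Direct integration gives
\begin{equation}\label{ZW}
\|q-\bar q_T\|_T^2=\frac{|T|\,|z_T|^2}{(d+1)(d+2)},\qquad Z=(d+1)W ,
\end{equation}
as already noted in \cite[Section~3]{source}. We set $\theta=0$ for P1-P1 and, for the MINI element,
\begin{equation}\label{theta}
\theta=\frac{(d+2)!\,(3d)!}{2^{d-1}\,((2d+1)!)^2}=1,\ \frac35,\ \frac37\qquad\text{for }d=1,2,3 .
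\end{equation}
The following lemma uses the classical elimination of the bubbles (see, e.g.,~\cite{rodrigo}) and keeps the exact constants.

\begin{lemma}\label{lem:upper}
Let $\varphi_0,\dots,\varphi_d$ be the barycentric coordinates of $T$, and put
\[
N_T=\sum_j\nabla\varphi_j\nabla\varphi_j^T,\qquad E_T=\mu(\tr N_T)I+(\lambda+\mu)N_T .
\]
On every mesh, $\Sigma=\Sigma_l+\Sigma_b$, where $0\le\Sigma_l\le s(M_0-\Pi)$ and
\begin{equation}\label{bubble}
\|q\|_{\Sigma_b}^2=\sum_T\frac{\theta\alpha^2|T|}{(d+1)(d+2)}\,\nabla q^TE_T^{-1}\nabla q .
\end{equation}
The term of $T$ in \eqref{bubble} is at most $\theta s\|q-\bar q_T\|_T^2$. Consequently,
\begin{equation}\label{upper}
0\le\Sigma\le s(M_0-\Pi)+\theta sW,\qquad\text{and}\qquad \|q\|_\Sigma^2\le s\|q-c\|^2\quad\text{for all }c\in\mathbb R .
\end{equation}
\end{lemma}
\begin{proof}
The gradient of a bubble has mean zero on its element. Hence $\bm V_l$ and the bubbles of the different elements are mutually $a$-orthogonal, and \eqref{sigma} splits into a sum. For $\bm v\in\bm V_l$, the function $\ddiv\bm v$ is piecewise constant with mean zero. So $(q,\ddiv\bm v)\le\|q\|_{M_0-\Pi}\|\ddiv\bm v\|$, and \eqref{korn2} gives the bound for $\Sigma_l$.

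Let $\psi=\prod_j\varphi_j$. The formula $\int_T\prod_j\varphi_j^{a_j}=|T|\,d!\prod_ja_j!/(d+\sum_j a_j)!$ and the identity $\sum_j\nabla\varphi_j=0$ give
\[
\int_T\psi=\frac{d!\,|T|}{(2d+1)!},\qquad \int_T\nabla\psi\nabla\psi^T=\frac{2^{d-1}d!\,|T|}{(3d)!}\,N_T .
\]
For $\bm v=\psi\bm c$ with $\bm c\in\mathbb R^d$, we have $(q,\ddiv\bm v)=-(\bm c\cdot\nabla q)\int_T\psi$. By \eqref{korn}, $a(\bm v,\bm v)=\frac{2^{d-1}d!|T|}{(3d)!}\bm c^TE_T\bm c$. Maximizing over $\bm c$ gives \eqref{bubble}.

Let $J$ be the matrix with columns $\nabla\varphi_j$. Then $N_T=JJ^T$ and $\nabla q=Jz_T$. The vector $z_T$ is orthogonal to $\ker J=\operatorname{span}\{(1,\dots,1)\}$, so $\nabla q^TN_T^{-1}\nabla q=|z_T|^2$. Since $E_T\ge(\lambda+2\mu)N_T$, the elementwise bound follows from \eqref{ZW}.
\end{proof}

Next, we show that all the extreme cases permitted by \eqref{upper} occur.

\begin{lemma}\label{lem:modes}
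Fix $\Omega$, $\lambda$, $\mu$ and $\alpha$. Each of the four points
\[
\text{\rm(i)}\ (1,0,0),\qquad \text{\rm(ii)}\ (1,0,s),\qquad \text{\rm(iii)}\ (0,1,0),\qquad \text{\rm(iv)}\ (0,1,\theta s)
\]
is the limit of $\big(\|q\|_{M_0}^2,\|q\|_W^2,\|q\|_\Sigma^2\big)/\|q\|^2$ along a sequence of meshes of $\Omega$ and functions $q\in Q_h$. In {\rm(ii)} and {\rm(iv)} we may also require $\bar q/\|q\|\to0$.
\end{lemma}
\begin{proof}
(i) Take shape-regular meshes with $h\to0$, and let $q=1$ at all interior vertices. Then $\|1-q\|\to0$, while $\|q\|_W^2\le\|1-q\|^2$ and $\|q\|_\Sigma^2\le s\|1-q\|^2$.

(ii) On the same meshes, take $0\ne\phi\in C_c^\infty(\Omega)$ and $q=I_h\Delta\phi$. Then $\|q\|_W\to0$ and $\bar q\to0$. Since $a(\nabla\phi,\nabla\phi)=(\lambda+2\mu)\|\Delta\phi\|^2$, testing \eqref{sigma} with $I_h\nabla\phi$ gives $\liminf\|q\|_\Sigma^2\ge s\|\Delta\phi\|^2$. The opposite bound is \eqref{upper}.

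The other two cases use \emph{slicing}. An edge is divided into $n$ equal parts, and every element containing it is divided into the $n$ corresponding simplices. The result is a conforming refinement. On a slice, let $\varphi_0,\varphi_1$ belong to the two vertices on the divided edge. The remaining barycentric coordinates, and hence also $\varphi_0+\varphi_1$, are those of the parent element. Therefore, as $n\to\infty$,
\begin{equation}\label{slice}
|\nabla(\varphi_0-\varphi_1)|\ge cn,\qquad \tr N_T=\tfrac12|\nabla(\varphi_0-\varphi_1)|^2+O(1).
\end{equation}

(iii) Let $T_0=[a_0,\dots,a_d]$ be an element of some mesh. Let $T'=[a_0',\dots,a_d']$ be its image under the homothety of ratio $1-\epsilon$ about its centroid. Triangulate the shell $T_0\setminus T'$ by the simplices $[a_{i_1},\dots,a_{i_j},a'_{i_j},\dots,a'_{i_d}]$, where $i_1<\dots<i_d$ and $1\le j\le d$. This is the staircase triangulation of each frustum. It does not divide the faces of $T_0$ or $T'$, so the new mesh is conforming.

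Let $q=-d$ at $a_0'$, $q=1$ at $a_1',\dots,a_d'$, and $q=0$ at all other vertices. Now slice the edge $[a_1',a_2']$, which does not change the function $q$. Every slice of $T'$ has vertex values $(-d,1,\dots,1)$, and so $q$ has mean zero on it. The shell has measure $O(\epsilon)$. Hence $\|q\|_{M_0}^2$, $\|q\|_{\Sigma_l}^2$ and the part of \eqref{bubble} coming from the shell are all $O(\epsilon)$. On the slices of $T'$, the gradient of $q$ is bounded and $E_T\ge\mu(\tr N_T)I\ge cn^2I$. These slices thus contribute $O(n^{-2})$ to \eqref{bubble}. Since $\|q\|$ is bounded below, it suffices to let $\epsilon\to0$ and $n\to\infty$.

(iv) Slice an edge contained in $\Omega$, in a fixed mesh. Let $q=(-1)^j$ at the $j$-th new vertex and $q=0$ at the old vertices. Except on a fraction $2/n$ of the slices, $q=\pm(\varphi_0-\varphi_1)$, so that $\bar q_T=0$ and $|z_T|^2=2$. Thus $\|q\|$ is bounded below, while $\|q\|_{M_0}$, $\|q\|_{\Sigma_l}$ and $\bar q$ tend to zero. On these slices, the bound $E_T\le(\lambda+2\mu)(\tr N_T)I$ and \eqref{slice} give
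\[
\nabla q^TE_T^{-1}\nabla q\ge\frac{|\nabla q|^2}{(\lambda+2\mu)\tr N_T}=\frac{|z_T|^2-o(1)}{\lambda+2\mu}.
\]
By \eqref{ZW} and \eqref{bubble}, $\|q\|_{\Sigma_b}^2\ge(\theta s-o(1))\|q\|_W^2$. The opposite bound is in Lemma~\ref{lem:upper}.
\end{proof}

For lower bounds we need the inf-sup constant of the domain,
\[
\kappa_\Omega=\inf_{\bar q=0}\ \sup_{\bm v\in\bm V}\frac{(q,\ddiv\bm v)}{\|q\|\,\|\nabla\bm v\|}\in(0,1].
\]
Every $q\in L^2(\Omega)$ with mean zero is the divergence of some $\bm v\in\bm V$ with $\|\nabla\bm v\|\le\|q\|/\kappa_\Omega$; see~\cite[Chapter~I]{GR}. The next lemma is the usual weak inf-sup condition, proved by Verf\"urth's argument~\cite{verfurth}. It controls only $q-\bar q$.

\begin{lemma}\label{lem:infsup}
There is $C_0$, depending only on $\Omega$ and the shape regularity of the mesh, such that
\[
\|q-\bar q\|\le C_0\big(s^{-1/2}\|q\|_\Sigma+\|q\|_Z\big)\qquad\text{for all }q\in\mathcal P_h .
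\]
\end{lemma}
\begin{proof}
Take $\bm v\in\bm V$ with $\ddiv\bm v=q-\bar q$ and $\|\nabla\bm v\|\le\|q-\bar q\|/\kappa_\Omega$. Its Scott--Zhang interpolant $\bm v_h\in\bm V_l$ satisfies $\|\nabla\bm v_h\|^2+\sum_Th_T^{-2}\|\bm v-\bm v_h\|_T^2\le C\|\nabla\bm v\|^2$; see~\cite{SZ}. We have
\[
\|q-\bar q\|^2=(q,\ddiv\bm v_h)-(\nabla q,\bm v-\bm v_h).
\]
By \eqref{korn2} and \eqref{sigma}, the first term is at most $s^{-1/2}\|q\|_\Sigma\|\nabla\bm v_h\|$. By the inverse inequality $h_T\|\nabla q\|_T\le C\|q-\bar q_T\|_T$ and \eqref{ZW}, the second is at most $C\|q\|_Z\|\nabla\bm v\|$.
\end{proof}

\section{On the range of convergence of the iterative coupling method}\label{sec:range}

We introduce the quantities
\[
k=b+(d+1)L,\qquad \pi_0=b+\ell,\qquad \pi_1=b+\ell+(d+1)\gamma_1L ,
\]
and, when $\pi_0,\pi_1>0$, the ratios $r_0=(b+s)/\pi_0$ and $r_1=(k+\theta s)/\pi_1$.

\begin{theorem}\label{thm:exact}
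Fix $\Omega$, the coefficients $\lambda,\mu,\alpha,b$, and any $L>0$ and $\gamma_1,\gamma_2\in\mathbb R$.
\begin{enumerate}
\item[\rm(a)] Method \eqref{iter} converges for every mesh of $\Omega$ and every $\tau K>0$ if and only if
\begin{equation}\label{iff}
2\pi_0\ge b+s\qquad\text{and}\qquad 2\pi_1\ge k+\theta s .
\end{equation}
\item[\rm(b)] If $\pi_0,\pi_1>0$, then
\begin{equation}\label{rhostar}
\sup_{\mathcal T_h,\ \tau K>0}\rho=\rho^*:=\max\Big\{\frac{|\ell|}{\pi_0},\ \frac{|s-\ell|}{\pi_0},\ \Big|1-\frac{k}{\pi_1}\Big|,\ \Big|1-\frac{k+\theta s}{\pi_1}\Big|\Big\},
\end{equation}
and $\rho<\rho^*$ for each mesh and each $\tau K>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{defP} and \eqref{ZW},
\[
P=\tau A_p+\pi_0M_0+\pi_1W,\qquad S_p=\tau A_p+bM_0+kW+\Sigma .
\]
Lemma~\ref{lem:upper} therefore gives
\begin{equation}\label{sandwich}
\tau A_p+bM_0+kW\ \le\ S_p\ \le\ \tau A_p+(b+s)M_0+(k+\theta s)W .
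\end{equation}
If \eqref{iff} holds, then $2P-S_p\ge\tau A_p>0$, and the method converges by Lemma~\ref{lem:rich}. If $\pi_0,\pi_1>0$, then \eqref{sandwich} yields
\[
|\langle(P-S_p)q,q\rangle|\le\rho^*\big(\pi_0\|q\|_{M_0}^2+\pi_1\|q\|_W^2\big)<\rho^*\|q\|_P^2\qquad(q\neq0),
\]
so that $\rho<\rho^*$.

For the converse statements, take the four sequences of Lemma~\ref{lem:modes}, normalized by $\|q\|=1$. On each mesh, choose $\tau K>0$ so small that $\tau\|q\|_{A_p}^2\to0$ along the sequence. The pair $(\langle S_pq,q\rangle,\langle Pq,q\rangle)$ then tends to
\[
(b,\pi_0),\qquad(b+s,\pi_0),\qquad(k,\pi_1),\qquad(k+\theta s,\pi_1),
\]
respectively. This proves $\sup\rho\ge\rho^*$. If one of the inequalities in \eqref{iff} fails, then $\langle(2P-S_p)q,q\rangle$ is eventually negative along the second or the fourth sequence, and the method does not converge.
\end{proof}

\begin{corollary}\label{cor:one}
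The one-parameter method converges for all meshes and all $\tau K>0$ if and only if \eqref{new} holds. For $b=0$ and the recommended values of $L$, this means
\[
\gamma\ge\frac{d+1}{2(d+2)}\quad\text{for P1-P1},\qquad
\gamma\ge\max\Big\{\frac{s}{2s_0},\ \frac{d+1+\theta s/s_0}{2(d+2)}\Big\}\quad\text{for MINI}.
\]
\end{corollary}
\begin{proof}
Here $\pi_0=b+\gamma L$ and $\pi_1=b+(d+2)\gamma L$. For P1-P1 with $L=\frac32s_0$, the first threshold is $s/(2L)\le\frac13$, which is smaller than the second.
\end{proof}

For P1-P1, the exact range is thus $[3/8,\infty)$ in two dimensions and $[2/5,\infty)$ in three, whereas \eqref{old} gives $[2/3,2]$. For MINI, the exact range contains $[1/2,\infty)$, whereas \eqref{old} gives $[1,2]$.

\begin{corollary}\label{cor:opt}
For every $L>0$, the minimum of $\rho^*$ over $\gamma_1,\gamma_2$ equals $s/(s+2b)$. It is attained for
\[
\gamma_1=1-\frac{(1-\theta)s}{2(d+1)L},\qquad \gamma_2=\gamma_1-\frac{s}{2L}.
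\]
\end{corollary}
\begin{proof}
The maximum of the first two terms in \eqref{rhostar} is decreasing for $-b<\ell\le s/2$ and nondecreasing for $\ell\ge s/2$. At $\ell=s/2$ it equals $s/(s+2b)$. The stated values give $\ell=s/2$ and $\pi_1=k+\theta s/2$. The last two terms then equal $\theta s/(\theta s+2k)\le s/(s+2b)$.
\end{proof}

This value has the form of the upper bound of~\cite{MW} for the classical fixed-stress split. Corollary~\ref{cor:opt} shows that, in the worst case, no member of the family \eqref{iter} does better.

\begin{remark}
For P1-P1, Theorem~\ref{thm:exact} remains true if only the $n$-fold edgewise subdivisions~\cite{EG} of one mesh are allowed, and these meshes are quasi-uniform. Indeed, the vertices inside a coarse element are indexed by points $x\in\mathbb Z^d$, and $\sum_jx_j$ takes $d+1$ consecutive values on each fine element. Assign the value $\cos(2\pi\sum_jx_j/(d+1))$ to the vertices interior to one coarse element, and zero to all others. This function has mean zero on all but a fraction $O(1/n)$ of the fine elements. It therefore realizes case (iii) of Lemma~\ref{lem:modes}, which coincides with (iv) when $\theta=0$.
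\end{remark}

\section{On the rate of convergence on shape-regular meshes}\label{sec:rate}

If $b=0$ and \eqref{iff} holds, then $\rho^*=1$. We now determine how close $\rho$ is to one on a given mesh. Let $\sigma_h$ be the total measure of the elements that have a vertex on $\partial\Omega$, and let
\[
\delta=\sqrt{\tau K/s}
\]
be the diffusion length of one time step. We have $\sigma_h\le Ch$, and $\sigma_h$ is comparable to $h$ on quasi-uniform meshes. We assume that $\pi_0>0$ and that, for some $R\ge1$,
\begin{equation}\label{H}
\frac sR\le L\le R(b+s),\qquad 0\le\ell\le Rs,\qquad 0\le\gamma_1\le R,\qquad \max\{r_0,r_1\}\le2-\frac1R .
\end{equation}
The recommended values have $\ell=s_0$, $r_0\le1$ and $r_1\le6/5$. They satisfy \eqref{H} with $R=5$, for all physical parameters.

\begin{theorem}\label{thm:rate}
Assume \eqref{H}.
\begin{enumerate}
\item[\rm(a)] There are $c,C>0$, depending only on $\Omega$, $R$ and the shape regularity, such that
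\[
c\min\Big\{1,\ \frac bs+\sigma_h+\delta\Big\}\ \le\ 1-\rho\ \le\ C\min\Big\{1,\ \frac bs+\sigma_h+\delta\Big\}.
\]
\item[\rm(b)] Fix $\lambda,\mu,\alpha,L,\gamma_1,\gamma_2$ and $R$. If $b\to0$, $\delta\to0$ and $h/\delta\to0$ on shape-regular meshes, then
\[
1-\rho=\frac{1+o(1)}{\ell}\Big(b+\frac{|\partial\Omega|}{|\Omega|}\sqrt{s\tau K}\Big).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Reduction.} Let $F=\tau A_p+LZ+\Sigma$ and let $m$ be the minimum of $\|q\|_F^2/\|q\|^2$ on $Q_h$. By \eqref{sandwich}, $\Lambda_{\max}\le\max\{1,r_0,r_1\}\le2-1/R$. By \eqref{defP}, $\ell M\le P\le\ell M+RS_p$. Hence
\begin{equation}\label{reduce}
\min\{\Lambda_{\min},1/R\}\le1-\rho\le\min\{\Lambda_{\min},1\},\qquad
\frac{b+m}{\ell+R(b+m)}\le\Lambda_{\min}\le\frac{b+m}{\ell},
\end{equation}
where the last bound is void if $\ell=0$. It remains to estimate $m$.

\emph{Lower bound in {\rm(a)}.} Let $q\in Q_h$. By Lemma~\ref{lem:infsup} and $s\le RL$,
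\begin{equation}\label{osc}
\|q-\bar q\|^2+\|q\|_Z^2+\delta^2\|\nabla q\|^2\le Cs^{-1}\|q\|_F^2 .
\end{equation}
If $T$ has a vertex on $\partial\Omega$, then $q$ vanishes there. So $|\bar q_T|\le|z_T|$ and $\|q\|_T\le C\|q-\bar q_T\|_T$. Summing over these elements gives
\[
\sigma_h\bar q^2\le2\|q-\bar q\|^2+C\|q\|_Z^2 .
\]
The trace inequality $\|w\|_{\partial\Omega}^2\le C\|w\|(\|w\|+\|\nabla w\|)$, applied to $w=q-\bar q$, gives
\[
\min\{1,\delta\}\,\bar q^2\le C\big(\|q-\bar q\|^2+\delta^2\|\nabla q\|^2\big).
\]
Together with \eqref{osc}, these inequalities show that $m\ge cs\min\{1,\sigma_h+\delta\}$. The lower bound follows from \eqref{reduce} and $\ell\le Rs$.

\emph{Upper bound in {\rm(a)}.} We may assume that $b/s+\sigma_h+\delta$ is small. Then $L\le2Rs$, and $r_0\le2$ gives $\ell\ge s/4$. Fix $\phi\in C_c^\infty([0,\infty))$ with $\phi(0)=1$ and $0\le\phi\le1$. Put
\[
w=\phi\big(\dist(\cdot,\partial\Omega)/\delta\big),\qquad q=1-I_hw\in Q_h .
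\]
By \eqref{upper},
\begin{equation}\label{test}
\|q\|_F^2\le s\delta^2\|\nabla I_hw\|^2+s\|I_hw\|^2+L\|I_hw\|_Z^2 .
\end{equation}
Shape regularity gives $|\nabla I_hw|\le C/\delta$. If $x$ is an interior vertex of $T$, its hat function vanishes on $\partial\Omega$ and has Lipschitz constant at most $C/h_T$. Hence $h_T\le C\dist(x,\partial\Omega)$. It follows that an element on which $I_hw\ne0$ either has a vertex on $\partial\Omega$ or lies within distance $C\delta$ of it. The support of $I_hw$ thus has measure at most $C(\sigma_h+\delta)$. Therefore $\|q\|^2\ge|\Omega|/2$ and $m\le Cs(\sigma_h+\delta)$, and \eqref{reduce} completes the proof of (a).

For (b), by \eqref{reduce} it suffices to prove that $m=(1+o(1))\,s\delta|\partial\Omega|/|\Omega|$. Let $\Gamma_j$ be the faces of a fixed triangulation of $\partial\Omega$.

\emph{Upper bound in {\rm(b)}.} We use the same test function. The elements within distance $O(\delta)$ of the edges of the $\Gamma_j$ (their endpoints if $d=2$) have total measure $O(\delta^2)$. On all other elements meeting the support of $w$, the distance to $\partial\Omega$ is affine. On those elements $|w-I_hw|+\delta|\nabla(w-I_hw)|\le Ch/\delta$. Moreover, $\|I_hw\|_Z^2\le Ch^2\|\nabla I_hw\|^2=o(\delta)$. So \eqref{test} gives
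\[
\|q\|_F^2\le s\delta|\partial\Omega|\int_0^\infty(\phi'^2+\phi^2)\,dt+o(\delta),\qquad \|q\|^2\to|\Omega| .
\]
The integral can be made arbitrarily close to $1$ by approximating $e^{-t}$.

\emph{Lower bound in {\rm(b)}.} Let $q$ attain $m=O(\delta)$. By \eqref{osc}, we can normalize it by $\bar q=1$. Then $w=1-q$ satisfies $\|w\|^2=O(\delta)$ and $w=1$ on $\partial\Omega$, and $\|q\|^2\to|\Omega|$.

Fix a smooth function $\chi:\partial\Omega\to[0,1]$ supported in the interiors of the faces. Near $\Gamma_j$, use coordinates $(y,t)$, where $y\in\Gamma_j$ and $t$ is the distance along the inward normal $\bm n$. Choose $t_0$ so that the cylinders $(\operatorname{supp}\chi\cap\Gamma_j)\times(0,t_0]$ are disjoint and lie in $\Omega$. Choose $\zeta\in C_c^\infty([0,t_0))$ equal to $1$ near $0$. On these cylinders put
\[
\xi=\chi(y)\zeta(t)e^{-t/\delta},\qquad \bm v=\delta\,\chi(y)\zeta(t)\big(1-e^{-t/\delta}\big)\bm n ,
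\]
and extend both by zero. Then $\bm v\in\bm V$ is smooth, and
\[
\|\xi\|^2=\frac\delta2\int_{\partial\Omega}\chi^2+o(\delta),\qquad
\|\nabla\bm v-\xi\,\bm n\bm n^T\|=O(\delta),\qquad |\bm v|_{H^2}=O(\delta^{-1/2}).
\]
Since $h=o(\delta)$, the interpolant $\bm v_h=I_h\bm v$ satisfies $\|\nabla\bm v_h-\xi\,\bm n\bm n^T\|=o(\delta^{1/2})$. Consequently,
\[
a(\bm v_h,\bm v_h)=(\lambda+2\mu)\|\xi\|^2+o(\delta),\qquad -(q,\ddiv\bm v_h)=(w,\ddiv\bm v_h)=(w,\xi)+o(\delta).
\]
Testing the last expression in \eqref{sigma} with $-\alpha\bm v_h/(\lambda+2\mu)$ gives
\begin{equation}\label{lb1}
s^{-1}\|q\|_\Sigma^2\ge2(w,\xi)-\|\xi\|^2-o(\delta).
\end{equation}
Next, we integrate by parts in $t$, using $w=1$ at $t=0$ and $\delta\,\partial_t\xi=-\xi+O(\delta)$. This gives
\begin{equation}\label{lb2}
\delta^2\|\nabla q\|^2\ge-2\delta(\partial_tw,\xi)-\|\xi\|^2=2\delta\int_{\partial\Omega}\chi-2(w,\xi)-\|\xi\|^2+o(\delta).
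\end{equation}
Adding \eqref{lb1} and \eqref{lb2}, we obtain $\|q\|_F^2\ge s\delta\int_{\partial\Omega}(2\chi-\chi^2)-o(\delta)$. The integral can be made arbitrarily close to $|\partial\Omega|$, which completes the proof.
\end{proof}

\begin{remark}\label{rem:fail}
The hypothesis of \cite[Theorem~1]{source} is, in our notation,
\begin{equation}\label{theirs}
s_0^{-1/2}\|q\|_\Sigma\ge\eta\|q\|-\epsilon h\|\nabla q\|\qquad\text{for all }q\in Q_h ,
\end{equation}
with $\eta$ and $\epsilon$ independent of $h$. Take quasi-uniform meshes and let $q=1$ at all interior vertices. Then $s_0^{-1/2}\|q\|_\Sigma$ and $h\|\nabla q\|$ are $O(h^{1/2})$, while $\|q\|^2\to|\Omega|$. Hence $\eta\le C(1+\epsilon)h^{1/2}$ for both elements. So the theorem, although correct as an implication, gives no mesh-independent rate under the boundary conditions for which it is stated. The numerical tests in~\cite{source} use other boundary conditions, which we treat in Section~\ref{sec:bc}.
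\end{remark}

\section{A parameter-robust correction}\label{sec:corr}

A constant pressure does not deform a clamped body, but the term $\ell M$ in $P$ acts as if it did. We therefore replace $\ell\|q\|^2$ by $\ell\|q-\bar q\|^2$. That is, we use in Step~1 the matrix
\[
P_c=P-\ell\,\Pi=P-\frac{\ell}{|\Omega|}\bm m\bm m^T,
\]
where $\bm m$ contains the integrals of the hat functions. The fixed point of \eqref{iter} does not change. With $\bm z=P^{-1}\bm m$, the Sherman--Morrison formula gives
\[
P_c^{-1}r=P^{-1}r+\frac{\ell\,\bm m^TP^{-1}r}{|\Omega|-\ell\,\bm m^T\bm z}\,\bm z .
\]
The extra cost is thus one flow solve for each value of $\tau$, and one inner product and vector update per iteration. We denote the new contraction factor by $\rho_c$.

\begin{lemma}\label{lem:gamma}
Let $\ell,\gamma_1\ge0$, and let $|\cdot|$ be a seminorm with $|q|\le c_1\|q\|_\Sigma+c_2\|q\|_Z$ on $Q_h$. Put $\xi_1=\ell c_1^2$, $\xi_2=\ell c_2^2/L$ and
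\[
\Gamma=\max_{X^2+Y^2=1}\big[(\sqrt{\xi_1}X+\sqrt{\xi_2}Y)^2+\gamma_1Y^2\big]\le\xi_1+\xi_2+\gamma_1 .
\]
Then $\tau\|q\|_{A_p}^2+b\|q\|^2+\ell|q|^2+\gamma_1L\|q\|_Z^2\le\max\{1,\Gamma\}\,\|q\|_{S_p}^2$.
\end{lemma}
\begin{proof}
With $X=\|q\|_\Sigma$ and $Y=\sqrt L\|q\|_Z$, the last two terms on the left add up to at most $\Gamma(X^2+Y^2)$. Since $\|q\|_{S_p}^2=\tau\|q\|_{A_p}^2+b\|q\|^2+X^2+Y^2$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:corrected}
\begin{enumerate}
\item[\rm(a)] The corrected method converges for every mesh and every $\tau K>0$ if and only if \eqref{iff} holds.
\item[\rm(b)] Under \eqref{H}, and with $C_0$ from Lemma~\ref{lem:infsup},
\[
\rho_c\le1-\frac{1}{R+C_0^2R(1+R)} .
\]
This bound is independent of $h,\tau,K,b,\lambda,\mu$ and $\alpha$.
\item[\rm(c)] Let $\ell>0$, $\gamma_1\ge0$ and $s_\Omega=\alpha^2/(\lambda+\mu+\mu\kappa_\Omega^{-2})$. Along shape-regular meshes,
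\[
\sup_{\tau K>0}\ \lim_{h\to0}\rho_c=\frac{\max\{|s-\ell|,\ |s_\Omega-\ell|\}}{b+\ell}.
\]
This is smallest for $\ell=(s+s_\Omega)/2$, where it equals $(s-s_\Omega)/(s+s_\Omega+2b)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By \eqref{upper},
\begin{align*}
P_c&=\tau A_p+b\Pi+\pi_0(M_0-\Pi)+\pi_1W,\\
S_p&\le\tau A_p+b\Pi+(b+s)(M_0-\Pi)+(k+\theta s)W .
\end{align*}
Under \eqref{iff}, this gives $2P_c-S_p\ge\tau A_p>0$ and $S_p\le\max\{1,r_0,r_1\}P_c$. Necessity follows as in Theorem~\ref{thm:exact}, because $\|q\|_\Pi\to0$ along sequences (ii) and (iv).

(b) We have just seen that $\Lambda_{\max}\le2-1/R$. Apply Lemma~\ref{lem:gamma} with $|q|=\|q-\bar q\|$, $c_1=C_0s^{-1/2}$ and $c_2=C_0$. Since $\ell/s\le R$ and $\ell/L\le R^2$, we obtain $P_c\le(R+C_0^2R(1+R))S_p$. Lemma~\ref{lem:rich} gives the result.

(c) For $q\in L^2(\Omega)$, let $\Sigma_*(q)$ be given by \eqref{sigma} with $\bm V$ in place of $\bm V_h$. We claim that $\Sigma_*(q)/\|q-\bar q\|^2$ has supremum $s$ and infimum $s_\Omega$. The supremum follows from \eqref{korn2} and the choice $q=\Delta\phi$ with $\phi\in C_c^\infty(\Omega)$. Testing with the right inverse of the divergence and using \eqref{korn} gives $\Sigma_*(q)\ge s_\Omega\|q-\bar q\|^2$. Conversely, for any $\kappa>\kappa_\Omega$ there is $q$ with $\bar q=0$, $\|q\|=1$ and $|(q,\ddiv\bm v)|\le\kappa\|\nabla\bm v\|$ for all $\bm v\in\bm V$. For this $q$, \eqref{korn} gives $a(\bm v,\bm v)\ge(\lambda+\mu+\mu\kappa^{-2})(q,\ddiv\bm v)^2$, which proves the claim.

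Let $\bm v(q)\in\bm V$ solve $a(\bm v(q),\cdot)=\alpha(q,\ddiv\cdot)$. The difference $\Sigma_*(q)-\|q\|_\Sigma^2$ is the squared energy error of the Galerkin approximation of $\bm v(q)$. The map $q\mapsto\bm v(q)$ is compact from $H_0^1(\Omega)$ to $\bm V$, and the Galerkin projections converge strongly to the identity. Hence this difference is $o(1)\|\nabla q\|^2$ as $h\to0$, uniformly in $q\in Q_h$. Also, $\|q\|_Z^2\le Ch^2\|\nabla q\|^2$. For fixed $\tau K>0$, the density of the spaces $Q_h$ now gives
\[
\lim_{h\to0}\rho_c=\sup_{0\ne q\in H^1_0(\Omega)}\frac{\big|\ell\|q-\bar q\|^2-\Sigma_*(q)\big|}{\tau K\|\nabla q\|^2+b\|q\|^2+\ell\|q-\bar q\|^2}.
\]
By the claim, this is at most $\max\{|s-\ell|,|s_\Omega-\ell|\}/(b+\ell)$. The functions in $H_0^1(\Omega)$ with mean zero are dense among those in $L^2(\Omega)$ with mean zero, so this value is approached as $\tau K\to0$. The minimization in $\ell$ is elementary.
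\end{proof}

The optimal value in (c) has the same form as the one in~\cite{storvik2}, with the two discrete eigenvalues replaced by explicit expressions in $\lambda$, $\mu$ and $\kappa_\Omega$. The corresponding factor is $O(\mu/\lambda)$ as $\lambda/\mu\to\infty$.

\begin{remark}
Shape regularity cannot be dropped from (b). Let $b=0$ and divide the unit square into two triangles. Apply to each of them the shell construction of Lemma~\ref{lem:modes}(iii), without slicing, and let $q=\pm1$ on the two inner triangles. Then $\|q-\bar q\|\to1$ and $\|q\|_W^2=O(\epsilon)$. Each interior vertex is joined to the boundary by an edge of length $O(\epsilon)$, which belongs to a triangle of area at least $c\epsilon$. So the nodal values of any $\bm v\in\bm V_l$ are $O(\sqrt\epsilon\,\|\nabla\bm v\|)$. It follows that $|(q,\ddiv\bm v)|\le C\sqrt\epsilon\,\|\nabla\bm v\|$, and Lemma~\ref{lem:upper} gives $\|q\|_\Sigma^2=O(\epsilon)$. Letting $\tau K\to0$ and then $\epsilon\to0$, we find $\sup\rho_c=1$.
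\end{remark}

\section{One-dimensional problem}\label{sec:1d}

The effect of the correction can be computed exactly for a clamped column $\Omega=(0,H)$, on an arbitrary mesh. Here $s=s_0$, and the derivatives of the functions in $\bm V_l$ are all the piecewise constants with mean zero. Moreover, $E_T=(\lambda+2\mu)N_T$. The proof of Lemma~\ref{lem:upper} therefore gives the identity
\[
\Sigma=s(M_0-\Pi)+\theta sW .
\]
Choose $\ell=s$ and $\gamma_1=1-(1-\theta)s/(2L)$, which includes the recommended values. Then $P_c=S_p$, and the corrected method terminates after two iterations. In~\cite{source}, this property is proved for the uncorrected method and Terzaghi's problem, in which one end is free to move.

With both ends clamped, the uncorrected method has the iteration matrix $sP^{-1}\Pi$, so that $\rho=(s/H)\,\bm m^TP^{-1}\bm m$. For $b=0$ and the recommended values, $P=\tau A_p+sM_l$. Hence
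\[
\lim_{\tau K\to0}\rho=1-\frac{h_1+h_N}{2H},
\]
where $h_1$ and $h_N$ are the lengths of the two end elements. This is the analogue of the term $\sigma_h$ in Theorem~\ref{thm:rate}.

\section{More general boundary conditions}\label{sec:bc}

We now replace $\bm V_l$ by any subspace of $\mathcal P_h^d$ that contains it, and $Q_h$ by any subspace of $\mathcal P_h$. We assume only that $A$ and $A_p$ remain positive definite. This covers the Barry--Mercer and footing problems computed in~\cite{source}. In this section, $r_0$, $r_1$, $\rho^*$, \eqref{iff} and \eqref{H} are understood with $s_0$ in place of $s$.

To compare with \cite[Theorem~1]{source}, we recall its conclusion. Assume \eqref{theirs} with $\eta,\epsilon>0$, and $h^2\|\nabla q\|^2\le C_2\|q\|_Z^2$. Assume also \eqref{old}, and write $\gamma L=\omega s_0$. Then a norm of the pressure error is reduced in each iteration by the factor $(1+x)^{-1/2}$, where
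\begin{equation}\label{theirx}
x=\frac{\eta^2}{\omega(1+2\vartheta)},\qquad \frac{\gamma\epsilon^2C_2}{2\omega\vartheta}=2\gamma-|1-\gamma|(2+x),\qquad \vartheta>0 .
\end{equation}
The second equation is a rearrangement of the quadratic equation given there for $\vartheta$.

\begin{theorem}\label{thm:bc}
The uncorrected method \eqref{iter} has the following properties.
\begin{enumerate}
\item[\rm(a)] If \eqref{iff} holds, it converges on every mesh, and $\rho<\rho^*$.
\item[\rm(b)] Assume \eqref{H}, and suppose that some $\bm v_0\in\bm V_h$ satisfies $\int_\Omega\ddiv\bm v_0=1$ and $\|\nabla\bm v_0\|\le C_1$. Then $\rho\le1-c$, where $c>0$ depends only on $\Omega$, $R$, $C_1$ and the shape regularity.
\item[\rm(c)] Under the hypotheses of \cite[Theorem~1]{source} just recalled,
\[
\rho\le\frac{1}{1+x/2}<\frac1{\sqrt{1+x}} .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The inequality $a(\bm v,\bm v)\ge(\lambda+2\mu/d)\|\ddiv\bm v\|^2$ holds for all boundary conditions, and the bubbles are unchanged. The proof of Lemma~\ref{lem:upper} thus gives $\Sigma\le s_0M_0+\theta s_0W$. So \eqref{sandwich} holds with $s_0$, and we argue as in Theorem~\ref{thm:exact}. In particular, $\Lambda_{\max}\le\max\{1,r_0,r_1\}$.

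(b) Enlarging $\bm V_h$ can only increase $\Sigma$, so Lemma~\ref{lem:infsup} remains valid. We have
\[
\bar q=(q,\ddiv\bm v_0)-(q-\bar q,\ddiv\bm v_0),\qquad a(\bm v_0,\bm v_0)\le d(\lambda+2\mu)C_1^2 .
\]
Hence $\|q\|\le C(s^{-1/2}\|q\|_\Sigma+\|q\|_Z)$. Lemma~\ref{lem:gamma} with $|q|=\|q\|$ gives $P\le CS_p$, and $\Lambda_{\max}\le2-1/R$ by (a).

(c) By \eqref{theirs}, Lemma~\ref{lem:gamma} applies to $|q|=\|q\|$ with $\xi_1=\omega/\eta^2$ and $\xi_2=\gamma\epsilon^2C_2/\eta^2$. Put $\Delta=2\gamma-|1-\gamma|(2+x)$. By \eqref{theirx}, $\Delta=\xi_2/(2\vartheta\xi_1)>0$ and $\xi_1+\xi_2/\Delta=1/x$. The Cauchy--Schwarz inequality gives
\[
(\sqrt{\xi_1}X+\sqrt{\xi_2}Y)^2\le\frac{X^2+\Delta Y^2}{x}.
\]
Moreover,
\[
\frac\Delta x+\gamma=(\gamma-|1-\gamma|)\frac{2+x}{x}\le\frac{2+x}{x}.
\]
Therefore $\Gamma\le(2+x)/x$, and $1-\Lambda_{\min}\le2/(2+x)$. On the other hand, $\gamma L\ge s_0$ gives $r_0\le1$ and $r_1\le\max\{1,1/\gamma\}$. Since $\Delta>0$, we have $1/\gamma-1<2/(2+x)$. Hence $\Lambda_{\max}-1\le2/(2+x)$ as well.
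\end{proof}

\section{Conclusions}\label{sec:concl}

For the iterative coupling method of~\cite{source} with Dirichlet boundary conditions, we have found the exact range of convergence, the exact worst-case contraction factor and the parameters that minimize it. On shape-regular meshes we have determined the rate up to constants, and asymptotically when the boundary layer is resolved. The method is robust if the boundary conditions allow the volume to change. It is not robust if the whole boundary is clamped, and in that case a rank-one correction restores robustness at the cost of one additional flow solve.

Our results assume constant coefficients, and for the boundary conditions of Section~\ref{sec:bc} we have proved sufficiency but not necessity. The analysis concerns only the solver. It does not address the monotonicity of the stabilized schemes in two and three dimensions.

\end{document}
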